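\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\K}{\mathbb K}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the canonicity of the extended future cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper gives a short and self-contained proof of Thomsen's theorem that a conjugacy between two presentations of sofic subshifts induces a unique conjugacy between the subset covers they define, compatible with the maps onto the future covers. The presentations need not be right-resolving, and Krieger's theorem on the future cover is obtained from the same argument.
\end{abstract}
\maketitle

\section{Introduction}

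The aim of this paper is to give a direct proof of the main result of \cite{Th2}. The background is the theorem of Krieger, \cite{Kr1}, \cite{Kr2}, that a conjugacy of sofic subshifts has exactly one lift to their future covers. Parts of that theorem were reproved by Boyle, Kitchens and Marcus in \cite{BKM} and by Nasu in \cite{N}, and all of it by Thomsen in \cite{Th1}. In \cite{Th2} Thomsen considers, for a presentation $G$ of a sofic subshift, the graph $\underline G$ which records the set of vertices where a given infinite past can end. His Theorem 5.1 says that conjugate right-resolving presentations $G$ and $H$ give covers $\underline G$ and $\underline H$ that are conjugate in a unique way, and that the conjugacy respects the maps onto the future covers. The canonicity of his extended future cover is a consequence.

The proof in \cite{Th2} starts from a conjugacy of auxiliary graphs constructed in \cite{Th1}, and extends it to the whole subset construction by gluing across the transitions between components. It then uses periodic points, source components and Krieger's theorem to restrict the extension and to show uniqueness. None of these steps is needed here. We treat $\underline G$ and the future cover as two cases of one construction, and work with the natural right-inverse $\alpha$ of its labeling. The range of $\alpha$ is dense. The lift exists because exchanging one past for another shows that it is given on this range by a block map. It is unique because $\alpha(y)$ is the largest ray labeled $y$, so that a label-preserving automorphism and its inverse can only make vertices smaller. The argument applies to arbitrary presentations and proves Krieger's theorem on the way.

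Several of the ingredients are due to others. The map $\alpha$, and the idea of specifying the lift by requiring it to respect $\alpha$, come from \cite{Kr1}, and our existence proof is a sliding block argument in the spirit of that paper. Covers made from futures have been attached to maps before, see Section 3 of Boyle's paper \cite{B}, and no novelty is claimed for the construction. For right-resolving presentations the density and the maximality of $\alpha$ both occur in \cite{Th2}, in Lemmas 5.4 and 5.5 and in the proof of Theorem 7.4, respectively. What we add is that these two facts and one local computation suffice. The results of \cite{Th2} on the whole subset construction and on desynchronization are not treated.

\section{Terminology and notation}

We follow \cite{LM} and \cite{Th2}. The shift is given by $\sigma(x)_i=x_{i+1}$, and $x_I$ is the restriction of a sequence $x$ to an interval $I\subseteq\mathbb Z$. Right-infinite sequences are re-indexed by $0,1,2,\dots$ when they are compared. A continuous shift-commuting map $\lambda$ between subshifts has a \emph{window size}, that is, a number $\kappa\geq 0$ such that $\lambda(x)_i$ is determined by $x_{[i-\kappa,i+\kappa]}$, \cite[Theorem 6.2.9]{LM}. This is the only result we quote. The map is \emph{one-block} when $\kappa=0$ will do, and then $\lambda$ also denotes the underlying map of symbols. It is a \emph{factor map} when it is surjective and a \emph{conjugacy} when it is bijective.

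For a finite directed graph $G$ with vertex set $V_G$, we write $s$ and $t$ for the start and terminal vertex of an edge or path, and $X_G$ for the subshift of bi-infinite paths, or \emph{rays}. A \emph{presentation} $(G,L_G)$ of a sofic subshift $Y\subseteq A^{\mathbb Z}$ is such a graph, without sinks or sources, with a labeling $L_G$ of the edges by $A$ such that $L_G(X_G)=Y$. It is \emph{right-resolving} when an edge is determined by its start vertex $v$ and its label $a$, and we then denote the edge by $(v,a)$. The \emph{follower set} $f_G(v)$ consists of the labels of the right-infinite paths starting at $v$. The \emph{merged graph} is obtained by identifying vertices with the same follower set, and then parallel edges with the same label.

The \emph{future cover} $\K(Y)$ has the vertices
$$
F(y):=\{w:\ y_{(-\infty,0)}w\in Y\},\qquad y\in Y,
$$
and an edge $(F,a)$ from $F$ to $\{w: aw\in F\}$ whenever the latter set is a vertex. For a presentation $(G,L_G)$ of $Y$, a subset $D\subseteq V_G$ and $a\in A$, let $[D,a]$ be the set of terminal vertices of the edges labeled $a$ that start in $D$. The graph $\underline G$ has the vertices
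$$
D^y:=\{t(x_{-1}):\ x\in X_G,\ L_G(x)_{(-\infty,0)}=y_{(-\infty,0)}\},\qquad y\in Y,
$$
and an edge $(D,a)$ from $D$ to $[D,a]$ whenever $[D,a]\neq\emptyset$. The labelings $L_{\K(Y)}$ and $L_{\underline G}$ have right-inverses $\alpha_Y:Y\to X_{\K(Y)}$ and $\alpha_G:Y\to X_{\underline G}$, in general not continuous, given by
$$
\alpha_Y(y)_i:=(F(\sigma^i y),y_i),\qquad \alpha_G(y)_i:=(D^{\sigma^i y},y_i).
$$
That these definitions make sense will be seen in the next section.

\section{The future cover of a factor map}

\subsection{The construction}

Let $\pi:X\to Y$ be a one-block factor map of sofic subshifts. For $y\in Y$, set
$$
F_\pi(y):=\{x_{[0,\infty)}:\ x\in X,\ \pi(x)_{(-\infty,0)}=y_{(-\infty,0)}\}.
$$
These sets are non-empty. There are finitely many of them, since in a presentation of $X$ each is a union of follower sets of vertices. For a set $F$ of right-infinite sequences in $X$ and a symbol $a$ of $Y$, put
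$$
F\cdot a:=\{u_1u_2\cdots:\ u_0u_1u_2\cdots\in F,\ \pi(u_0)=a\}.
$$
Then
\begin{equation}\label{step}
F_\pi(y)\cdot y_0=F_\pi(\sigma y).
\end{equation}
If $F_\pi(y)\cdot a\neq\emptyset$, there is a point $y'=\pi(x)$ which agrees with $y$ on $(-\infty,0)$ and has $y'_0=a$, and so $F_\pi(y)\cdot a=F_\pi(\sigma y')$. We can therefore define a right-resolving labeled graph $(\K(\pi),L_\pi)$ whose vertices are the sets $F_\pi(y)$, with an edge $(F,a)$ from $F$ to $F\cdot a$ whenever $F\cdot a\neq\emptyset$. By \eqref{step} the formula
$$
\alpha_\pi(y)_i:=(F_\pi(\sigma^i y),y_i)
$$
defines a shift-commuting map $\alpha_\pi:Y\to X_{\K(\pi)}$ with $L_\pi\circ\alpha_\pi=\id_Y$.

\begin{lemma}\label{dense}
Every finite path in $\K(\pi)$ occurs in $\alpha_\pi(y)$ for some $y\in Y$. Hence $\alpha_\pi(Y)$ is dense in $X_{\K(\pi)}$, and $(\K(\pi),L_\pi)$ is a presentation of $Y$.
\end{lemma}

\begin{proof}
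Let $\gamma$ be a path of length $n$ which starts at $F_\pi(y')$ and has label $w$. Its terminal vertex is a non-empty set, so there is an $x\in X$ such that $y:=\pi(x)$ agrees with $y'$ on $(-\infty,0)$ and $y_{[0,n)}=w$. The paths $\alpha_\pi(y)_{[0,n)}$ and $\gamma$ have the same start vertex and the same label, so they are equal. Since $\alpha_\pi(Y)$ is shift-invariant it is dense, and since $Y$ is closed, $L_\pi(X_{\K(\pi)})=Y$. Every vertex lies on a ray $\alpha_\pi(y)$, so there are no sinks or sources.
\end{proof}

\subsection{Two special cases}\label{cases}

For $\pi=\id_Y$ we have $F_\pi(y)=F(y)$, and thus $\K(\id_Y)=\K(Y)$ and $\alpha_{\id_Y}=\alpha_Y$.

Next let $\pi=L_G:X_G\to Y$, where $(G,L_G)$ is any presentation of $Y$. For $D\subseteq V_G$ let $P(D)$ be the set of right-infinite paths that start in $D$. Since $G$ has no sinks, $P$ is injective, and
$$
P(\emptyset)=\emptyset,\qquad P(D^y)=F_{L_G}(y),\qquad P([D,a])=P(D)\cdot a .
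$$
So $P$ identifies the labeled graph $\underline G$ with $\K(L_G)$, and $\alpha_G$ with $\alpha_{L_G}$.

\subsection{Merging}

The follower set of $D^y$ in $\underline G$ is $F(y)$. Indeed, if $w\in F(y)$, then $\alpha_G(y_{(-\infty,0)}w)_{[0,\infty)}$ starts at $D^y$ and has label $w$. Conversely, a right-infinite path from $D^y$ with label $w$ can be appended to $\alpha_G(y)_{(-\infty,0)}$, and the resulting ray has label $y_{(-\infty,0)}w\in Y$.

By Lemma \ref{dense} the edges of $\underline G$ are the pairs $(D^y,y_0)$, and those of $\K(Y)$ are the pairs $(F(y),y_0)$. The merged graph of $\underline G$ is therefore $\K(Y)$. The \emph{merging map} $f_{\underline G}:X_{\underline G}\to X_{\K(Y)}$ is the one-block map $(D^y,y_0)\mapsto(F(y),y_0)$, and so
\begin{equation}\label{merge}
f_{\underline G}\circ\alpha_G=\alpha_Y .
\end{equation}
This recovers Proposition 3.5 and Lemma 3.9 of \cite{Th2}.

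\section{The canonicity of the construction}

\begin{thm}\label{general}
Let $\pi:X\to Y$ and $\rho:W\to Z$ be one-block factor maps of sofic subshifts, and let $\phi:X\to W$ and $\psi:Y\to Z$ be conjugacies with $\rho\circ\phi=\psi\circ\pi$. There is exactly one conjugacy $\Phi:X_{\K(\pi)}\to X_{\K(\rho)}$ such that $L_\rho\circ\Phi=\psi\circ L_\pi$. It satisfies $\Phi\circ\alpha_\pi=\alpha_\rho\circ\psi$.
\end{thm}

The proof uses one lemma for existence and one for uniqueness. Fix a common window size $\kappa$ for $\phi$, $\psi$ and $\psi^{-1}$.

\begin{lemma}\label{local}
If $\alpha_\pi(y)$ and $\alpha_\pi(y')$ agree on $[-3\kappa,\kappa]$, then $\alpha_\rho(\psi(y))_0=\alpha_\rho(\psi(y'))_0$.
\end{lemma}

\begin{proof}
The assumption gives
$$
F_\pi(\sigma^{-3\kappa}y)=F_\pi(\sigma^{-3\kappa}y')\qquad\text{and}\qquad y_{[-3\kappa,\kappa]}=y'_{[-3\kappa,\kappa]} .
$$
In particular $\psi(y)$ and $\psi(y')$ agree on $[-2\kappa,0]$, so the two edges have the same label. By symmetry it remains to show that $F_\rho(\psi(y))\subseteq F_\rho(\psi(y'))$.

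Let $u\in F_\rho(\psi(y))$. Since $\phi$ is onto, $u=\phi(x)_{[0,\infty)}$ for some $x\in X$ such that $\rho(\phi(x))=\psi(\pi(x))$ agrees with $\psi(y)$ on $(-\infty,0)$. Applying $\psi^{-1}$ we see that $\pi(x)$ agrees with $y$ on $(-\infty,-\kappa)$. Hence
$$
x_{[-3\kappa,\infty)}\in F_\pi(\sigma^{-3\kappa}y)=F_\pi(\sigma^{-3\kappa}y').
$$
This means that there is an $x'\in X$ which agrees with $x$ on $[-3\kappa,\infty)$, while $\pi(x')$ agrees with $y'$ on $(-\infty,-3\kappa)$. On $[-3\kappa,-\kappa)$ we have $\pi(x')_i=\pi(x)_i=y_i=y'_i$, so $\pi(x')$ agrees with $y'$ on all of $(-\infty,-\kappa)$. Consequently
$$
\rho(\phi(x'))_i=\psi(\pi(x'))_i=\psi(y')_i,\qquad i<-2\kappa .
$$
Moreover $\phi(x')$ agrees with $\phi(x)$ on $[-2\kappa,\infty)$. Thus $\phi(x')_{[0,\infty)}=u$, and
$$
\rho(\phi(x'))_i=\rho(\phi(x))_i=\psi(y)_i=\psi(y')_i,\qquad -2\kappa\leq i<0 .
$$
The point $\phi(x')$ therefore shows that $u\in F_\rho(\psi(y'))$.
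\end{proof}

\begin{lemma}\label{rigid}
If $\mu:X_{\K(\pi)}\to X_{\K(\pi)}$ is a conjugacy with $L_\pi\circ\mu=L_\pi$, then $\mu$ is the identity.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{largest}
s(\xi_0)\subseteq F_\pi(L_\pi(\xi)),\qquad \xi\in X_{\K(\pi)} .
\end{equation}
Let $u\in s(\xi_0)$. For each $n$, Lemma \ref{dense} gives a $y\in Y$ such that $\alpha_\pi(y)$ agrees with $\xi$ on $[-n,0]$. Then $u\in F_\pi(y)$, so there is an $x^n\in X$ such that $x^n_{[0,\infty)}=u$ and $\pi(x^n)$ agrees with $L_\pi(\xi)$ on $[-n,0)$. Any limit point of $(x^n)$ shows that $u\in F_\pi(L_\pi(\xi))$.

When $\xi=\alpha_\pi(y)$, the ray $\mu(\xi)$ has label $y$, and \eqref{largest} yields
$$
s(\mu(\xi)_0)\subseteq F_\pi(y)=s(\xi_0).
$$
The sets $s(\mu(\xi)_0)$ and $s(\xi_0)$ are locally constant functions of $\xi$, so by density $s(\mu(\xi)_0)\subseteq s(\xi_0)$ for every ray $\xi$. The same statement for $\mu^{-1}$, applied to the ray $\mu(\xi)$, is the opposite inclusion. The edges $\mu(\xi)_0$ and $\xi_0$ thus have the same start vertex and the same label, and are equal. As $\mu$ commutes with the shift, $\mu(\xi)=\xi$.
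\end{proof}

\emph{Proof of Theorem \ref{general}:} By Lemma \ref{dense} and Lemma \ref{local}, the rule
$$
\alpha_\pi(y)_{[-3\kappa,\kappa]}\ \mapsto\ \alpha_\rho(\psi(y))_0
$$
is a well-defined map on the set of all paths of length $4\kappa+1$ in $\K(\pi)$. It defines a sliding block code $\Phi$ on $X_{\K(\pi)}$ with $\Phi\circ\alpha_\pi=\alpha_\rho\circ\psi$. The conditions $\Phi(\xi)\in X_{\K(\rho)}$ and $L_\rho(\Phi(\xi))=\psi(L_\pi(\xi))$ are closed and hold for $\xi\in\alpha_\pi(Y)$, hence for all $\xi$. In the same way $\phi^{-1}$ and $\psi^{-1}$ give a sliding block code $\Phi':X_{\K(\rho)}\to X_{\K(\pi)}$ with $\Phi'\circ\alpha_\rho=\alpha_\pi\circ\psi^{-1}$. The maps $\Phi'\circ\Phi$ and $\Phi\circ\Phi'$ fix all points of the dense sets $\alpha_\pi(Y)$ and $\alpha_\rho(Z)$, respectively, so $\Phi$ is a conjugacy.

If $\lambda:X_{\K(\pi)}\to X_{\K(\rho)}$ is any conjugacy with $L_\rho\circ\lambda=\psi\circ L_\pi$, then $\Phi^{-1}\circ\lambda$ preserves labels, and $\lambda=\Phi$ by Lemma \ref{rigid}. \qed

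\medskip

Taking $\pi=\id_Y$, $\rho=\id_Z$ and $\phi=\psi$ we obtain Krieger's theorem.

\begin{corollary}[\cite{Kr1}, \cite{Kr2}]\label{krieger}
For every conjugacy $\psi:Y\to Z$ of sofic subshifts there is exactly one conjugacy $\psi_{\K}:X_{\K(Y)}\to X_{\K(Z)}$ such that $L_{\K(Z)}\circ\psi_{\K}=\psi\circ L_{\K(Y)}$. It satisfies $\psi_{\K}\circ\alpha_Y=\alpha_Z\circ\psi$.
\end{corollary}

\section{Strongly canonical covers from presentations}

\subsection{The main result}

For right-resolving presentations the following is Theorem 5.1 of \cite{Th2}.

\begin{thm}\label{main}
Let $(G,L_G)$ and $(H,L_H)$ be arbitrary presentations of sofic subshifts $Y$ and $Z$, and let $\phi:X_G\to X_H$ and $\psi:Y\to Z$ be conjugacies with $L_H\circ\phi=\psi\circ L_G$. There is exactly one conjugacy $\underline\phi:X_{\underline G}\to X_{\underline H}$ such that
\begin{equation}\label{m1}
L_{\underline H}\circ\underline\phi=\psi\circ L_{\underline G}.
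\end{equation}
With $\psi_{\K}$ the lift of $\psi$ from Corollary \ref{krieger}, it also satisfies
\begin{equation}\label{m2}
f_{\underline H}\circ\underline\phi=\psi_{\K}\circ f_{\underline G}
\end{equation}
and
\begin{equation}\label{m3}
\underline\phi\circ\alpha_G=\alpha_H\circ\psi .
\end{equation}
\end{thm}

\begin{proof}
By Section \ref{cases}, Theorem \ref{general} with $\pi=L_G$ and $\rho=L_H$ gives a unique conjugacy $\underline\phi$ satisfying \eqref{m1}, and shows that it satisfies \eqref{m3}. From \eqref{m3}, \eqref{merge} and Corollary \ref{krieger} we get
$$
f_{\underline H}\circ\underline\phi\circ\alpha_G=f_{\underline H}\circ\alpha_H\circ\psi=\alpha_Z\circ\psi=\psi_{\K}\circ\alpha_Y=\psi_{\K}\circ f_{\underline G}\circ\alpha_G .
$$
Since $\alpha_G(Y)$ is dense in $X_{\underline G}$, this proves \eqref{m2}.
\end{proof}

\begin{remark}
The proof shows that $\underline\phi(\xi)_0$ depends only on $\xi_{[-3\kappa,\kappa]}$, where $\kappa$ is a window size for $\phi$, $\psi$ and $\psi^{-1}$. The sizes of the graphs do not enter.
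\end{remark}

\subsection{The extended future cover}

The extended future cover $\underline{\K}(Y)$ of \cite{Th2} is the graph $\underline G$ for $G=\K(Y)$. By Corollary \ref{krieger}, Theorem \ref{main} applies with $G=\K(Y)$, $H=\K(Z)$ and $\phi=\psi_{\K}$, and gives Theorem 6.1 of \cite{Th2}:

\begin{corollary}
For every conjugacy $\psi:Y\to Z$ of sofic subshifts there is exactly one conjugacy $\psi_{\underline{\K}}:X_{\underline{\K}(Y)}\to X_{\underline{\K}(Z)}$ such that $L_{\underline{\K}(Z)}\circ\psi_{\underline{\K}}=\psi\circ L_{\underline{\K}(Y)}$. It satisfies
$$
f_{\underline{\K}(Z)}\circ\psi_{\underline{\K}}=\psi_{\K}\circ f_{\underline{\K}(Y)}
\qquad\text{and}\qquad
\psi_{\underline{\K}}\circ\alpha_{\K(Y)}=\alpha_{\K(Z)}\circ\psi .
$$
\end{corollary}

\begin{example}
The first graph in Example 6.2 of \cite{Th2} illustrates the role of inclusion in Lemma \ref{rigid}. It has vertices $a$ and $b$, loops labeled $1$ and $2$ at $a$, a loop labeled $2$ at $b$, an edge $a\to b$ labeled $0$ and an edge $b\to a$ labeled $1$. The vertices of $\underline G$ are $\{a\}$, $\{b\}$ and $\{a,b\}$. Each carries a loop labeled $2$, so three rays lie over the fixed point $y=\cdots222\cdots$. The vertices $\{a\}$ and $\{a,b\}$ have the same follower set, and hence follower sets do not single out $\alpha_G(y)$ among these rays. Inclusion does, since $\alpha_G(y)$ is the ray at the largest vertex $\{a,b\}$.
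\end{example}

\end{document}
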